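# Universally optimal perfect sampling from rapidly mixing Markov chains

Claude

*Autonomous unpublished manuscript*

**Abstract.** Göbel, Liu, Manurangsi and Pappik turned any finite Markov chain with mixing or relaxation time $\tau$ into a perfect sampler with $O(\tau\ln(|\Omega|/\pi_*))$ expected steps. We determine the correct overhead for each stationary distribution $\pi$ separately. It is the least integer $h=h(\pi)$ such that the states of probability at least $e^{-h}$ have total probability at least $1/h$. This number is at most the Shannon entropy plus two, and it is finite on every countable space.

Given a mixing bound $\tau$ and oracle access to the chain and to $\pi$, a single sampler uses $O(\tau h(\pi))$ expected steps. It does not need $h(\pi)$, $|\Omega|$, $\pi_*$ or the transition matrix. The same holds for reversible chains with spectral gap $1/\tau$, up to the usual burn-in. Conversely, for every $\pi$ with $h(\pi)$ above an absolute constant, a sampler that finds its states by simulation needs $\Omega(\tau h(\pi))$ steps, even if it was designed for that $\pi$. The upper bound extends to continuous spaces.

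## 1 Introduction

A perfect sampler for a distribution $\pi$ is a randomized algorithm that halts almost surely and whose output has law exactly $\pi$. Running a Markov chain for a fixed time usually gives only an approximation to its stationary distribution. The cost of removing the remaining error has been studied at least since Jerrum, Valiant and Vazirani [JVV86].

Göbel, Liu, Manurangsi and Pappik [GLMP24, Theorem 1] gave a general bound. Consider a chain on a finite space $\Omega$ with smallest positive stationary probability $\pi_*$. Suppose it has mixing time $\tau$, or is reversible with absolute spectral gap $1/\tau$. Then there is a perfect sampler with expected time $O(\tau\ln(|\Omega|/\pi_*))$. That sampler almost always returns the end of a long trajectory. On a rare branch it computes the transition matrix and corrects the error by brute force.

This overhead can be dominated by states that the chain hardly ever visits, and it is infinite on infinite spaces. We therefore ask:

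> Which property of $\pi$ determines the cost of making a rapidly mixing chain exact? Can one sampler attain this cost for all $\pi$ at once?

Without a mixing bound, Lovász and Winkler [LW95] and Propp and Wilson [PW98] sample exactly from an unknown finite chain. Their costs are governed by hitting and cover times. Coupling from the past [PW96] can be much faster, but it needs a way to detect coalescence.

A second line of work uses regeneration [AGT92, HR04] and Bernoulli factories [KO94, NP05, Hub16]. Lee, Doucet and Łatuszyński [LDŁ14] use $O(1/\beta)$ expected steps when a fixed state is entered with probability at least $\beta$ from everywhere, for a known $\beta$. As they explain, earlier regenerative samplers without such a uniform bound, including [FH12], have infinite expected running time.

Additional structure can remove the overhead altogether. Liu, Wang, Yin and Zhou [LWYZ26] obtain linear-time perfect samplers for bounded-degree spin systems with coupling independence and bounded marginals. They also carry out a rare correction using samples alone. Here the chain is a black box.

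### 1.1 Our contributions

Let $P$ be a Markov chain with stationary distribution $\pi$. We are given an integer $\tau\ge1$ and told that one of the two hypotheses of [GLMP24] holds.

- **(TV)** For every $x$, the total variation distance between $P^\tau(x,\cdot)$ and $\pi$ is at most $1/4$.
- **(Gap)** $P$ is reversible, and its norm on the mean-zero functions in $L^2(\pi)$ is at most $1-1/\tau$.

We count *steps*, meaning draws from $P(x,\cdot)$ at states $x$ of our choice. Arithmetic is exact, and coins of known bias are available. For $\pi$ on a countable set, define

$$h(\pi)=\min\Big\{h\in\{1,2,\dots\}:\ \pi\big(\{x:\pi(x)\ge e^{-h}\}\big)\ge 1/h\Big\}.$$

This is always finite. Let $H(\pi)$ be the Shannon entropy in nats. Markov's inequality for $\ln(1/\pi(x))$ shows that $h=\lceil H(\pi)\rceil+1$ satisfies the condition, so

$$h(\pi)\le H(\pi)+2\le\ln|\Omega|+2 .$$

Both inequalities can be very loose. For example, a single state of probability $1/2$ forces $h(\pi)\le2$, even if the entropy is infinite.

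**Theorem 1 (Main theorem).** *Let $\Omega$ be countable and let $P$ satisfy (TV) or (Gap).*

*(a) Given a state $x_0$, a number $0<\theta_0\le\pi(x_0)$, and an oracle for the ratios $\pi(x)/\pi(y)$, there is a perfect sampler for $\pi$ with $O\big(\tau(h(\pi)+\ln(1/\theta_0))\big)$ expected steps and oracle calls.*

*(b) Under (TV), given an arbitrary starting state and an oracle for $\pi(x)$, there is a perfect sampler with $O(\tau h(\pi))$ expected steps and oracle calls.*

*The samplers receive no other information about $\pi$, and the constants are absolute.*

The term $\tau\ln(1/\theta_0)$ is the usual burn-in obtained from a spectral gap. It is $O(\tau h(\pi))$ if $x_0$ is a mode and $\theta_0=\pi(x_0)$.

The overhead $h(\pi)$ is optimal for each distribution individually. Call a sampler *local* if it takes steps only from, and outputs only, states that are $x_0$ or were returned by earlier steps. The samplers of Theorem 1 are local.

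**Theorem 2.** *There are absolute constants $c_0,h_0>0$ with the following property. Fix any $\pi$ on a countable set with $h(\pi)\ge h_0$, any $x_0$, and any $\tau\ge4$. Suppose a local sampler, which may depend on $\pi,x_0,\tau$, is perfect for all chains with stationary distribution $\pi$ that satisfy both (TV) and (Gap). Then on one of these chains it takes at least $c_0\tau h(\pi)$ expected steps.*

Theorem 1 comes from a result on arbitrary standard Borel spaces. A *$\theta$-core* is a nonempty family of disjoint measurable *cells* $C_j$, $j\in J$, each with $\pi(C_j)\ge\theta$, together with two oracles. The first returns the label $j$ of the cell containing a given state, or reports that there is none. The second draws from $\pi(\cdot\mid C_j)$ for a given $j$. We do not need a list of the cells.

**Theorem 3.** *Let $P$ satisfy (TV) or (Gap). Suppose we are given $\theta\le1/2$, a $\theta$-core, and one label $j_0$. Let $\alpha=\sum_j\pi(C_j)$. There is a perfect sampler for $\pi$, which is not told $\alpha$, with*

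$$O\Big(\tau\Big(\frac1\alpha+\ln\frac1\theta\Big)\Big)$$

*expected steps and $O(1/\alpha+\ln(1/\theta))$ expected calls to the core oracles.*

Two features of this bound are essential for Theorem 1. The two terms add, and a core of small mass affects only the running time, never correctness.

#### Applications

Details are in Section 5.4.

- **Finite chains.** Theorem 3 implies both bounds of [GLMP24, Theorem 1], without the transition matrix or any oracle for $\pi$.
- **Densities on $\mathbb R^d$.** The overhead depends only logarithmically on the Lipschitz constant of the log-density.
- **Convex bodies and hard spheres.** We obtain perfect samplers from a spectral gap alone. Such extensions to continuous spaces were proposed in [GLMP24, Section 1.2].

### 1.2 Research directions

Our bounds match in part (b) of Theorem 1, and in part (a) when $\ln(1/\theta_0)=O(h(\pi))$. We do not determine, for each $\pi$, the optimal cost under (Gap) from a very unlikely starting state. Also, Theorem 2 is an oracle lower bound. It would be useful to identify the weakest structure of an explicit chain that allows an overhead below $h(\pi)$.

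### 1.3 Organization

Section 2 collects basic tools. Sections 3 and 4 give the subroutines that we need for killed kernels and for finite chains. Section 5 proves Theorems 3 and 1 and gives the applications. Section 6 proves Theorem 2.

## 2 Preliminaries

Write $K=P^\tau$, and let $\Pi(x,\cdot)=\pi$. For a signed measure $\rho$, set $\|\rho\|=|\rho|(\Omega)$ under (TV), and $\|\rho\|=\|d\rho/d\pi\|_{L^2(\pi)}$ under (Gap). Kernels act on measures from the right and carry the induced operator norm.

In both cases $\|\pi\|=1$ and $|\rho|(\Omega)\le\|\rho\|$. The operators $K$, $\Pi$ and restriction to a set have norm at most one. If $\rho(\Omega)=0$, then $\|\rho K\|\le\|\rho\|/2$. Under (TV) this holds because any two rows of $K$ are within total variation distance $1/2$. Under (Gap) it follows from $(1-1/\tau)^\tau\le1/2$. This gives the following estimates.

**Observation 4.** *We have $\|K^k-\Pi\|\le2^{1-k}$. If $(X_k)$ is a stationary $K$-chain and $\pi(A)=\alpha$, then $\Pr[X_0\in A,X_k\in A]\le\alpha^2+2^{-k}\alpha$.*

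A *call* to a sub-Markov kernel $Q$ at $x$ returns a state according to $Q(x,\cdot)$, and is *killed* with probability $1-Q(x,\Omega)$.

All calls use fresh randomness, and we use Wald's identity in two forms. If each call has expected cost at most $c$ given the past, the total expected cost is at most $c$ times the expected number of calls. If a trial of expected cost $c$ has output measure $p\mu$, where $\mu$ is a distribution, then repeating it until it gives an output samples $\mu$ at expected cost $c/p$.

**Theorem 5 ([Hub16, Theorem 1]).** *Given $\varepsilon\in(0,1)$ and a coin of unknown bias $p$ with $2p\le1-\varepsilon$, one can flip a coin of bias $2p$ using at most $19/\varepsilon$ flips in expectation.*

The next lemma combines the subtraction of coins from [NP05] with a Bernoulli race [DHKN17].

**Lemma 6.** *Let $a,b$ be distributions on a finite set $J$, available through samples. Suppose that $a_j-cb_j\ge\xi$ for all $j\in J$, where $c,\xi\in(0,1)$ are known. Then $(a-cb)/(1-c)$ can be sampled using $O(\xi^{-2})$ expected samples.*

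*Proof.* Draw $j\sim a$ and put $d_j=a_j-cb_j$. Comparing further samples with $j$ gives coins of biases $a_j$ and $cb_j$, and hence a coin of bias $(1-a_j+cb_j)/2=(1-d_j)/2$. Doubling it by Theorem 5 and exchanging the outcomes gives a $d_j$-coin at cost $O(1/\xi)$.

Repeatedly choose the $d_j$-coin or the $cb_j$-coin at random and flip it, until heads appears. Output $j$ if the last coin was the $d_j$-coin. This takes $2/a_j$ rounds in expectation and accepts with probability $d_j/a_j$. A trial therefore has output measure $a-cb$ and cost $O(|J|/\xi)$. It succeeds with probability $1-c\ge|J|\xi$. ∎

## 3 Perfect sampling from a killed kernel

Let $Q$ be a sub-Markov kernel with $\pi Q\le\pi$ and $\|Q\|\le1/4$. Put $\zeta=\pi-\pi Q$ and $z=\zeta(\Omega)\in[3/4,1]$. Telescoping gives

$$\pi=\sum_{k\ge0}\zeta Q^k, \tag{1}$$

a form of the regenerative representation in [AGT92, HR04]. We give two ways to sample $\pi$ from calls to $Q$ and draws from $\zeta/z$, one for each hypothesis.

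### 3.1 First reduction

Under (TV), the norm bound says that $Q(x,\Omega)\le1/4$ everywhere. Thus $2Q$ is still sub-Markov.

**Proposition 7.** *If $Q(x,\Omega)\le1/4$ for all $x$, then $\pi$ can be sampled with $O(1)$ expected calls to $Q$ and draws from $\zeta/z$.*

*Proof.* To call $2Q$ at $x$, flip a coin of bias $2Q(x,\Omega)$ using Theorem 5. On tails, report that the call was killed. On heads, call $Q$ at $x$ until a call survives, and return its result. This uses at most $38+2$ calls in expectation.

Now draw a state from $\zeta/z$, choose $k\ge0$ with probability $2^{-k-1}$, and apply $2Q$ successively $k$ times. By (1), the output measure of this trial is $\pi/(2z)$. ∎

### 3.2 Second reduction

Under (Gap) there is no pointwise bound on survival. We use reversibility and a branching trajectory instead.

> **Algorithm 1.** Repeat until a state is returned:
> 1. Create a root whose state is drawn from $\zeta/z$.
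> 2. At every vertex, call $Q$ twice from its state. Each surviving call creates a child.
> 3. If the finished tree has $k$ vertices, then with probability $k/(k+2)$ return the state of a uniformly random vertex.

The analysis is an instance of the mass transport principle on a regular tree [Häg97].

**Proposition 8.** *If $\pi(dx)Q(x,dy)=\pi(dy)Q(y,dx)$, then Algorithm 1 samples $\pi$ with $O(1)$ expected calls to $Q$ and draws from $\zeta/z$.*

*Proof.* Since $\zeta\le\pi$, the expected size of a tree is at most $z^{-1}\sum_n2^n4^{-n}\le8/3$.

Let $\kappa(x)=1-Q(x,\Omega)$. Reversibility gives $\zeta=\kappa\pi$. View the infinite 3-regular tree as the Cayley graph of $\mathbb Z_2*\mathbb Z_2*\mathbb Z_2$, with identity $o$. For a finite subtree $S$, put $d_S(v)=3-\deg_S(v)$, so that $\sum_{v\in S}d_S(v)=|S|+2$. Orient $S$ away from some $r\in S$ and define a measure on $\Omega^S$ by

$$\mu_S(dx)=\pi(dx_r)\prod_{u\to v}Q(x_u,dx_v)\prod_{v\in S}\kappa(x_v)^{d_S(v)} .$$

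By reversibility, moving $r$ across an edge does not change $\mu_S$. Hence $\mu_S$ does not depend on $r$.

Consider an auxiliary exploration. Give $o$ a state drawn from $\pi$, and let each reached vertex call $Q$ once for each neighbor other than its parent. The reached set has finite expected size, as above. On the event that this set is $S$, the states have measure $\mu_S$. Consequently,

$$\sum_{S\ni o}\mu_S(x_o\in B)=\pi(B)\qquad\text{for all measurable }B. \tag{2}$$

The call from $o$ toward a specified neighbor is killed with probability $z$. Conditioned on this event, the exploration is the tree of Algorithm 1. Averaging over the three neighbors, we may represent that tree by the measures $d_S(o)\mu_S/(3z)$. One trial therefore returns a state in $B$ with probability

$$\frac1{3z}\sum_{S\ni o}\sum_{v\in S}\frac{d_S(o)}{|S|+2}\,\mu_S(x_v\in B)
=\frac1{3z}\sum_{S\ni o}\sum_{u\in S}\frac{d_S(u)}{|S|+2}\,\mu_S(x_o\in B)
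=\frac{\pi(B)}{3z}.$$

The first equality uses the bijection $(S,v)\mapsto(v^{-1}S,v^{-1})$, and the second uses (2). Each trial succeeds with probability at least $1/3$. ∎

## 4 Finite chains that nearly mix in one step

We will need to sample the label of a cell exactly. The following proposition uses the rare correction branch of [GLMP24], implemented with samples. Its first stage is the multigamma coupler [MG98], as used in [LDŁ14].

**Proposition 9.** *Let $L$ be a chain on a finite set $J$ with stationary distribution $q$. Suppose $q_j\ge\theta$ and $|L(i,j)-q_j|\le\theta^2/4$ for all $i,j$, where $\theta\le1/2$ is known. Given one state $j_0$, we can sample $q$ with $O(1)$ expected steps of $L$.*

*Proof.* We first build a slow sampler. Write

$$L(i,\cdot)=\tfrac\theta2\delta_{j_0}+(1-\tfrac\theta2)S(i,\cdot).$$

Since $L(i,j)-\theta/2\ge\theta/4$, Lemma 6 simulates a step of $S$ at cost $O(\theta^{-2})$. Iterating $q=qL$ gives $q=\sum_{k\ge0}\frac\theta2(1-\frac\theta2)^k\delta_{j_0}S^k$. Thus $q$ can be sampled at cost $O(\theta^{-3})$.

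Next write

$$L(i,\cdot)=(1-\theta)q+\theta R(i,\cdot).$$

We have $L(i,j)-(1-\theta)q_j\ge\theta^2/2$. Lemma 6 and the slow sampler therefore simulate a step of $R$ at cost $O(\theta^{-7})$. Also $qR=q$ and $R(i,j)\le q_j+\theta/4$.

Put $b=R^9(j_0,\cdot)$. This is a mixture of rows of $R$, so $q_j-b_j/2\ge\theta/4$. A third use of Lemma 6 samples $2q-b$ at cost $O(\theta^{-9})$. Since $L^9(j_0,\cdot)=(1-\theta^9)q+\theta^9b$, we have

$$q=\frac1{1+\theta^9}L^9(j_0,\cdot)+\frac{\theta^9}{1+\theta^9}(2q-b).$$

Sampling this mixture has expected cost $O(1)$. ∎

## 5 Perfect sampling from a core

We group steps into blocks of logarithmic length. Each block both mixes the chain and searches for the core, which makes the two costs add. We then choose the number of blocks with a coin supplied by the chain, which removes the need to know $\alpha$.

### 5.1 Blocks and their labels

Let $A=\bigcup_jC_j$, and set

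$$t=\lceil\log_2(32/\theta^4)\rceil,\qquad \eta=2^{1-t}\le\theta^4/16 .$$

A *block* is a trajectory $X_0,\dots,X_{3t-1}$ of $K$. It *hits* if one of $X_t,\dots,X_{2t-1}$ lies in $A$. Its *label* is then the label of the last of these states that lies in $A$.

Let $D$ be restriction to $A^c$. The kernel of a block that is killed when it hits is

$$F=K^tWK^t,\qquad W=D(KD)^{t-1}.$$

Under (Gap), $F$ is reversible. Let $m$ be the probability that a block started from $\pi$ hits. In this section, *cost* counts steps of $K$ and calls to the core oracles.

**Lemma 10.** *We have $m\ge\theta$, $\ m\ge t\alpha/(t\alpha+3)$, and $\|F\|\le1-m/2$.*

*Proof.* Clearly $m\ge\alpha\ge\theta$. Let $V$ count the visits to $A$ among the $t$ inspected states of a stationary block. Then $\mathbb EV=t\alpha$, and Observation 4 gives $\mathbb EV^2\le t^2\alpha^2+3t\alpha$. The second bound follows from $m\ge(\mathbb EV)^2/\mathbb EV^2$.

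Finally, $\Pi W\Pi=(1-m)\Pi$ and $\|F-\Pi W\Pi\|\le2\eta\le m/2$. ∎

Let $\nu_j$ be the measure of the endpoint of a stationary block, on the event that its label is $j$. Decomposing by the last inspected visit to $A$ gives

$$\nu_j=\sum_{u=0}^{t-1}\pi|_{C_j}(KD)^uK^t,\qquad \nu:=\sum_j\nu_j=\pi-\pi F. \tag{3}$$

Here $\pi|_{C_j}$ is the unnormalized restriction. Put $m_j=\nu_j(\Omega)$ and $q_j=m_j/m$. Then $q$ is a distribution and $q_j\ge m_j\ge\theta$. Since $\nu_j\le\pi$, we also have $\|\nu_j/m_j\|\le1/\theta$.

Let $G(x,j)$ be the probability that a block from $x$ has label $j$, so that $\pi G=mq$. A block begins with $t$ uninspected steps. Observation 4 therefore gives

$$\sum_j\big|(\rho G)_j-\rho(\Omega)\,mq_j\big|\le\eta\|\rho\| . \tag{4}$$

**Lemma 11.** *For each $j$, the distribution $\nu_j/m_j$ can be sampled at expected cost $O(t)$.*

*Proof.* Choose $u$ uniformly from $\{0,\dots,t-1\}$, draw a state from $\pi(\cdot\mid C_j)$, and take $u$ steps of $K$. Restart as soon as a step lands in $A$. After a successful trial, take $t$ more steps. By (3), the result has law $\nu_j/m_j$.

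Let $s_u$ be the probability of surviving $u$ steps, and put $\Sigma=\sum_{u<t}s_u\ge1$. A trial has expected cost $O(\Sigma)$ and succeeds with probability $\Sigma/t$. ∎

**Lemma 12.** *The distribution $\nu/m$ can be sampled at expected cost $O(t/m)$, without knowing $m$.*

*Proof.* Define a chain $L$ on labels as follows. From $i$, draw a state from $\nu_i/m_i$, run consecutive blocks until one hits, and return its label. With $\rho_k=(\nu_i/m_i)F^k$, we have

$$L(i,\cdot)=\sum_{k\ge0}\rho_kG,\qquad \sum_k\|\rho_k\|\le\frac2{m\theta}\le\frac2{\theta^2}.$$

In particular, some block hits almost surely. Telescoping in (3) gives $\sum_k\nu F^k=\pi$, and hence $qL=\pi G/m=q$.

Let $r=\sum_k\rho_k(\Omega)$ be the expected number of blocks. By (4), the $\ell_1$ distance between $L(i,\cdot)$ and $rmq$ is at most $2\eta/\theta^2\le\theta^2/8$. Comparing total masses gives $|rm-1|\le\theta^2/8$. Therefore $r\le2/m$ and $|L(i,j)-q_j|\le\theta^2/4$.

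A step of $L$ thus has expected cost $O(t/m)$ from every label. Use Proposition 9 to draw $j\sim q$, and then use Lemma 11 to draw from $\nu_j/m_j$. ∎

### 5.2 A core of unknown mass

A *probe* draws a state from $\pi(\cdot\mid C_{j_0})$, runs one block, and reports whether it hits. Let $\tilde m$ be its success probability. By (4),

$$|\tilde m-m|\le\eta/\theta\le m/64 . \tag{5}$$

An estimate of $m$ from finitely many probes could be wrong, which would destroy exactness. We use the probe only as a coin, whose bias always satisfies (5).

**Proposition 13.** *Without knowing $m$, we can sample $\pi$ at expected cost $O(t/m)$.*

*Proof.* A probe gives a coin of bias $\beta=\tilde m/9\in[m/10,m/8]$. Let $N\ge1$ be the number of flips up to the first heads, and define

$$Q=\mathbb E[F^N]=\sum_{n\ge1}\beta(1-\beta)^{n-1}F^n .$$

A call to $Q$ has expected cost $O(t/m)$ from every state. We have $\pi Q\le\pi$, and Lemma 10 gives $\|Q\|\le2\beta/m\le1/4$. Under (Gap), $Q$ is reversible.

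Since $\pi-\pi F^n=\sum_{k<n}\nu F^k$, the measure $\zeta$ of Section 3 is

$$\zeta=\pi-\pi Q=\sum_{k\ge0}(1-\beta)^k\nu F^k .$$

To sample it, draw a state from $\nu/m$ by Lemma 12, draw a fresh $N$, and apply $F$ successively $N-1$ times. This trial has expected cost $O(t/m)$ and output measure $(\beta/m)\zeta$, whose mass is at least $3/40$. So a draw from $\zeta/z$ costs $O(t/m)$.

Now apply Proposition 7 under (TV), or Proposition 8 under (Gap). ∎

*Proof of Theorem 3.* Lemma 10 gives $t/m\le t+3/\alpha$. Apply Proposition 13, and recall that a step of $K$ is $\tau$ steps of $P$. ∎

### 5.3 Proof of the main theorem

It remains to choose a core. We select it with a probe, so a core on which sampling is expensive is proportionally unlikely to be selected.

> **Algorithm 2.** Let $H_0=\max\{1,\lceil\ln(1/\theta_0)\rceil\}$. For $k=0,1,2,\dots$:
> 1. Set $H_k=2^kH_0$ and $\theta=e^{-2H_k}$. Take as cells the singletons $\{x\}$ with $\pi(x)\ge e^{-H_k}\pi(x_0)$, and set $j_0=x_0$.
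> 2. Run one probe for this core.
> 3. If it succeeds, run the sampler of Proposition 13 with fresh randomness and return its output.

*Proof of Theorem 1.* (a) Every cell at level $k$ has mass at least $e^{-H_k}\theta_0\ge e^{-2H_k}$. Each level therefore uses a valid core, and the output has law $\pi$ whichever level is selected.

Let $t_k,\alpha_k,m_k,\tilde m_k$ be the parameters at level $k$. Then $11H_k\le t_k=O(H_k)$. Conditioned on reaching this level, its expected cost is, by (5),

$$O(t_k)+\tilde m_k\cdot O(t_k/m_k)=O(H_k).$$

Suppose $H_k\ge h(\pi)$. The core then contains every state of probability at least $e^{-h(\pi)}$, so $\alpha_k\ge1/H_k$. Lemma 10 and (5) give $\tilde m_k\ge\frac{63}{64}\cdot\frac{11}{14}>\frac34$. From this level on, the probability of continuing falls by a factor of at least four while $H_k$ doubles. The algorithm halts almost surely, and its total expected cost is $O(H_0+h(\pi))$.

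(b) Run $K$ from the given state until the first $n\ge1$ with $\pi(X_n)\ge e^{-n}$. Then apply (a) with $x_0=X_n$ and $\theta_0=e^{-n}$. It suffices to show that $\mathbb En=O(h)$, where $h=h(\pi)$.

For the analysis, apply Lemma 10 with $\theta=e^{-h}$ to the singletons of probability at least $e^{-h}$. Here $h\le t=O(h)$ and $\alpha\ge1/h$, so $m\ge1/4$. Under (TV) we have $\|F\|=\sup_xF(x,\Omega)$. A block from any state therefore hits with probability at least $1/8$. After time $h$, every visit to this core stops the run, so $\mathbb En=O(h)$. ∎

### 5.4 Simple applications

In each application, $P$ is any chain satisfying (TV) or (Gap).

**Discrete chains.** For finite $\Omega$, restrict the chain to the support of $\pi$ and take all singletons as cells. The core oracles are trivial and $\alpha=1$.

**Corollary 14.** *Given $\pi_*$ and a state in the support of $\pi$, simulation of $P$ alone gives a perfect sampler with $O(\tau\ln(2/\pi_*))$ expected steps.*

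With an oracle for ratios and a start at a mode, Theorem 1 improves this to $O(\tau\ln(2|\Omega|))$, however small $\pi_*$ is. As an infinite example, any distribution on $\{0,1,2,\dots\}^n$ with coordinate means at most $\mu$ has $h(\pi)\le n(1+\ln(1+\mu))+2$, since the geometric distribution maximizes entropy for a given mean.

**Densities on $\mathbb R^d$.** Let $\pi$ have density proportional to $e^{-V}$, where $V$ can be evaluated.

**Corollary 15.** *Suppose $B=[-R,R]^d$ has $\pi(B)\ge1/2$, and $V$ is $\ell$-Lipschitz on $B$ in the maximum norm. Given $R,\ell,\Delta$ and $x_0\in B$ with $V(x_0)\le\min_BV+\Delta$, there is a perfect sampler with $O\big(\tau(d\ln(2+R\ell)+\Delta)\big)$ expected steps.*

*Proof.* Divide $B$ into $N=\lceil R\ell\rceil^d$ equal cubes. On each cube, $V$ is within $1$ of its value at the center $c$. Rejection sampling therefore draws from $\pi$ conditioned on a cube in $O(1)$ expected trials.

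Take as cells the cubes with $V(c)\le V(x_0)+\ln N+3$. The cube of $x_0$ is a cell, and every discarded cube has at most $1/N$ times its mass. Hence $\alpha\ge1/4$. On a cell, $V\le\min_BV+\Delta+\ln N+4$, so we may take $\theta=e^{-\Delta-4}/(2N^2)$. ∎

**Convex bodies.** Let $\mathcal K\subset\mathbb R^d$ be a convex body with a membership oracle. Suppose it lies between the balls of radii $1$ and $R$ about the origin, and let $\pi$ be uniform on it.

**Corollary 16.** *There is a perfect sampler for $\pi$ with $O(\tau d\ln(2dR))$ expected steps.*

*Proof.* Put $\delta=1/(4d)$ and use a grid of cubes of diameter $2\delta$, one of them centered at the origin. Take as cells the cubes centered in $(1-\delta)\mathcal K$. By convexity, they lie in $\mathcal K$ and cover $(1-2\delta)\mathcal K$. Thus $\alpha\ge(1-2\delta)^d\ge1/2$, and we may take $\theta=(4d^{3/2}R)^{-d}$. ∎

Hit-and-run has conductance $\Omega(1/(dR))$ on such a body [LV06]. By Cheeger's inequality, its lazy version gives a perfect sample in $O(d^3R^2\ln(2dR))$ expected steps.

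**Hard spheres.** Fix $d$ and $\lambda>0$. Let $\pi$ be the Poisson process of intensity $\lambda$ on $[0,R]^d$, with $R\ge2$, conditioned on all pairwise distances exceeding $1$.

**Corollary 17.** *There is a perfect sampler for $\pi$ with $O_{d,\lambda}(\tau R^d\ln R)$ expected steps.*

*Proof.* Divide the box into equal cubes of volume $v$ and diameter $\delta=\Theta_{d,\lambda}(R^{-d})$, with a sufficiently small constant. A label is a set of $k\le4\lambda R^d$ cubes whose centers are pairwise more than $1+\delta$ apart. Its cell consists of the configurations with one point in each of these cubes and no other points. The empty set is a label.

Given the label, the points are independent and uniform in their cubes. The cell has mass at least $e^{-\lambda R^d}(\lambda v)^k$, so we may take $\ln(1/\theta)=O_{d,\lambda}(R^d\ln R)$.

A valid configuration outside the core has more than $4\lambda R^d$ points, or has a pair at distance in $(1,1+2\delta]$. By the Mecke formula, the one- and two-point intensities are at most $\lambda$ and $\lambda^2$. Markov's inequality gives $1-\alpha\le1/4+O_d(\lambda^2R^d\delta)\le1/2$. ∎

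This applies to continuum Glauber dynamics, observed at integer times, wherever a spectral gap is known; see [KVZ26, GJM+26] for such bounds. Under strong spatial mixing, a faster perfect sampler is given in [AGPP23].

## 6 A lower bound for every distribution

We hide a random sign at each unlikely state and let the chain remember it with strength $\lambda$. Exactness forces a certain polynomial in $\lambda$ to be exponentially small on an interval. A fast sampler makes the same polynomial large near $1$, and these two properties are incompatible. The last step is a classical argument for bounded analytic functions, used for example in [BEK99].

### 6.1 The hard chains

Put $n=h(\pi)-1$, and define

$$A=\{x:\pi(x)\ge e^{-n}\}\cup\{x_0\},\qquad B=\Omega\setminus A,\qquad a=\pi(A).$$

Minimality of $h(\pi)$ gives $a\le1/n+e^{-n}\le2/n$. We will fix a small absolute constant $c\le1/60$, and then take $n$ sufficiently large in terms of $c$.

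Let $\sigma$ equal $0$ on $A$ and take values in $\{\pm1\}$ on $B$. Set

$$\bar\sigma=\frac{\sum_x\pi(x)\sigma(x)}{1-a},\qquad \phi=\sigma-\bar\sigma\mathbf 1_B,\qquad \psi=\frac{\mathbf 1_A-a}{1-a}.$$

Both $\phi$ and $\psi$ have mean zero under $\pi$, and $|\phi|\le2$. Also $\psi=1$ on $A$, while $-2a\le\psi\le0$ on $B$. For $\lambda,s\in[0,1/16]$, let

$$P_{\sigma,\lambda,s}(x,y)=\pi(y)\big[1+\lambda\phi(x)\phi(y)+s\phi(x)\psi(y)+s\psi(x)\phi(y)\big]. \tag{6}$$

The bracket is symmetric and at least $1/2$, and the rows sum to one. Hence this is a reversible chain with stationary distribution $\pi$.

The lazy chain $(1-4/\tau)I+(4/\tau)P_{\sigma,\lambda,s}$ dominates $(2/\tau)\Pi$, so it satisfies (TV) and (Gap). One of its steps can be simulated with $4/\tau$ expected steps of (6). To prove Theorem 2, it therefore suffices to rule out a local sampler that is perfect for all chains (6) and takes at most $cn$ expected steps on each. Suppose there is one.

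Abort the sampler if it requests more than $M=\lceil e^{n/5}\rceil$ steps. Its *record* is a rooted tree with one edge per step. Each vertex $v$ carries a state $x_v$ and a sign $\sigma_v=\sigma(x_v)$, and the root carries $x_0$. When the sampler steps from or outputs a state, we use the first vertex carrying that state.

Let $N\le M$ be the number of edges and let $o$ be the output vertex. Put $Y=\sigma_o$, with $Y=0$ on an abort.

In the *real experiment*, the values of $\sigma$ on $B$ are independent fair signs. Without truncation, exactness makes the expected sign of the output zero. By Markov's inequality,

$$\mathbb EN\le cn,\qquad |\mathbb EY|\le cn/M,\qquad \Pr[Y\ne0]\ge1-a-cn/M . \tag{7}$$

### 6.2 An experiment with fresh signs

Let $\bar\pi$ be the law of $(y,\epsilon)$, where $y\sim\pi$ and $\epsilon$ is a fair sign if $y\in B$ and zero otherwise. In the *ideal experiment*, a child of $u$ receives the state and sign $(y,\epsilon)$ with probability

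$$\bar\pi(y,\epsilon)\big[1+\lambda\sigma_u\epsilon+s\sigma_u\psi(y)+s\psi(x_u)\epsilon\big]. \tag{8}$$

The sampler still sees only the states. Write $\mathbb E_{\lambda,s}$ and $\Pr_{\lambda,s}$ for this experiment.

**Lemma 18.** *For all $\lambda,s\in[0,1/16]$,*

$$\mathbb E_{\lambda,s}N\le2cn,\qquad |\mathbb E_{\lambda,s}Y|\le e^{-n/6},\qquad \Pr\nolimits_{\lambda,s}[Y\ne0]\ge0.9 .$$

*Proof.* Fix the sampler's internal randomness. Call a record *fresh* if no state of $B$ occurs twice. Each such state has probability less than $e^{-n}$, and the bracket in (8) is at most $2$. So the ideal record is fresh except with probability at most $2M^2e^{-n}$.

Fix a fresh record. Its real probability is the product of $\bar\pi(x_v,\sigma_v)$ over the non-root vertices, times the expected product of the brackets in (6). This expectation is conditional on $\sigma$ agreeing with the record.

Each bracket in (6) differs from the corresponding bracket in (8) by at most $(3\lambda+2s)|\bar\sigma|\le|\bar\sigma|/2$. The brackets in (8) are at least $1/2$. Hence the ratio of the real probability to the ideal probability is at least $1-M\,\mathbb E[\,|\bar\sigma|\mid\text{agreement}\,]$.

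At most $M$ signs are fixed by the conditioning, and $\sum_{x\in B}\pi(x)^2\le e^{-n}$. Therefore

$$\mathbb E[\,|\bar\sigma|\mid\text{agreement}\,]\le2(Me^{-n}+e^{-n/2}).$$

The two experiments thus have total variation distance $O(M^2e^{-n}+Me^{-n/2})=O(e^{-3n/10})$. The claims follow from (7), since $N\le M$ and $|Y|\le1$. ∎

### 6.3 A polynomial forced by exactness

For an edge $e=uv$ of the record, define

$$\xi_e=\frac{\sigma_u\psi(x_v)+\psi(x_u)\sigma_v}{1+\lambda\sigma_u\sigma_v},\qquad S=\sum_e\xi_e,\qquad \Phi(\lambda)=\mathbb E_{\lambda,0}[YS].$$

**Lemma 19.** *For $\lambda\in[0,1/16]$, we have $|\Phi(\lambda)|\le e^{-n/13}$.*

*Proof.* The likelihood ratio of the ideal experiment at $(\lambda,s)$ to that at $(\lambda,0)$ is $Z=\prod_e(1+s\xi_e)$. At $s=0$, each new $\xi_e$ has conditional mean zero. Thus $\mathbb E_{\lambda,0}S=0$, while $\mathbb E_{\lambda,0}Z=1$.

We have $|\xi_e|\le3$, and $\ln(1+w)\ge w-w^2$ for $|w|\le1/2$. It follows that

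$$Z\ge1+\ln Z\ge1+sS-9s^2N .$$

So $Z-1-sS$ has mean zero and negative part at most $9s^2N$. By Lemma 18, its expected absolute value is at most $36cns^2$.

Since $\mathbb E_{\lambda,s}Y-\mathbb E_{\lambda,0}Y=\mathbb E_{\lambda,0}[Y(Z-1)]$, Lemma 18 now gives

$$|\Phi(\lambda)|\le2e^{-n/6}/s+36cns .$$

Take $s=e^{-n/12}$. ∎

**Lemma 20.** *The function $\Phi$ is a polynomial. It satisfies $|\Phi|\le2$ on the closed complex unit disc, and $\Phi(r)\ge1/2$ at $r=1-1/(8cn)$.*

*Proof.* At $s=0$, the product of the brackets in (8) is $\prod_{uv}(1+\lambda\sigma_u\sigma_v)$. Its average over independent fair signs at the vertices with states in $B$ is $1$, because the record is a tree. The record with its signs erased therefore has a law that does not depend on $\lambda$. In that law, each new state is an independent draw from $\pi$.

Condition on this unsigned record, and suppose there is an output. Consider an edge $uv$, with $u$ the endpoint closer to $o$. The conditional expectation of $Y\xi_{uv}$ is the average over fair signs of

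$$\sigma_o\big(\sigma_u\psi(x_v)+\psi(x_u)\sigma_v\big)\prod_{u'v'\ne uv}(1+\lambda\sigma_{u'}\sigma_{v'}).$$

Expand the product. The terms containing $\psi(x_u)\sigma_v$ average to zero, since deleting $uv$ separates $v$ from $o$. Among the other terms, only the path from $o$ to $u$ can contribute. It contributes $\psi(x_v)\lambda^{\operatorname{dist}(o,u)}$ if all its states lie in $B$, and zero otherwise.

Let $U$ be the set of vertices $v\ne o$ such that all states on the path from $o$ to $v$, except possibly $x_v$, lie in $B$. Put $U=\emptyset$ on an abort. We have shown that

$$\Phi(\lambda)=\mathbb E\sum_{v\in U}\psi(x_v)\lambda^{\operatorname{dist}(o,v)-1}, \tag{9}$$

where the expectation is over the unsigned record. This is a polynomial.

The expected number of vertices with states in $A$ is $1+a\,\mathbb EN$, and $a\,\mathbb EN\le4c$. For $|\lambda|\le1$, equation (9) therefore gives $|\Phi(\lambda)|\le1+3a\,\mathbb EN\le2$.

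If $Y\ne0$, follow the path from $o$ toward the root. Its first vertex with a state in $A$ exists because $x_0\in A$. This vertex belongs to $U$ and contributes at least $r^N\ge1-N/(8cn)$ to the sum in (9) at $\lambda=r$. The negative terms have total size at most $2aN$. Hence

$$\Phi(r)\ge0.9-\tfrac14-8c\ge\tfrac12 . \qquad ∎$$

*Proof of Theorem 2.* Let $\omega$ be the harmonic measure of the slit $[0,1/16]$ in the unit disc with that slit removed. Its minimum on the circle of radius $1/2$ is an absolute constant $c_1>0$. The maximum principle on the annulus between radii $1/2$ and $1$ gives

$$\omega(r)\ge c_1\log_2(1/r)\ge\frac{c_1}{8cn}.$$

The function $\ln|\Phi/2|$ is subharmonic. By Lemmas 19 and 20, it is at most $0$ on the unit circle and at most $-n/13$ on the slit. Therefore

$$-\ln4\le\ln|\Phi(r)/2|\le-\frac{n}{13}\,\omega(r)\le-\frac{c_1}{104c}.$$

This is false for a sufficiently small absolute constant $c$. So the original sampler takes more than $c\tau(h(\pi)-1)/4$ expected steps on one of the lazy chains. ∎

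**Remark 21.** Both terms in Theorem 3 are necessary for local samplers. The uniform distribution on $\lfloor1/\theta\rfloor$ states has $h(\pi)=\Theta(\ln(1/\theta))$. A distribution with one state of mass $\alpha$, and all others of sufficiently small mass, has $h(\pi)=\lceil1/\alpha\rceil$.

**Remark 22.** For finite $\Omega$ and $\tau\le|\Omega|^3$, Theorem 2 still holds if the sampler may compute the whole transition matrix at cost $|\Omega|^4$, as in [GLMP24], and then output any state. Indeed, $|\Omega|\ge e^n/2$, so a sampler of expected cost at most $c\tau n/4$ does this with probability at most $cne^{-n}$. Counting that event as an abort leaves Lemma 18 and the rest of the proof unchanged.
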